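\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\G}{\Gamma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathcal C}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fr}{\mathfrak}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Recognising Fuchsian groups from first Betti numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bridson, Conder and Reid proved that a lattice in a connected Lie group which has the same finite quotients as a finitely generated Fuchsian group is isomorphic to that group. We give a short proof, based on the ordinary first Betti numbers of subgroups of finite index. An averaging argument shows that these can grow linearly with the index, for a residually finite lattice in $G$, only if $\int_G\|\Ad g\|^{-2}\,dg$ converges, and this singles out $\PSL(2,\R)$. The Riemann--Hurwitz formula then recovers the Fuchsian group. No $L^2$-cohomology, rigidity theory or theory of profinite groups is needed.
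\end{abstract}

\section{Introduction}

For a finitely generated group $\G$, write $\CC(\G)$ for the collection of its finite quotients, taken up to isomorphism. How much $\CC(\G)$ reveals depends on the groups with which $\G$ is being compared. Bridson, Conder and Reid \cite[Theorem 1.1]{BCR} showed that it identifies a Fuchsian group among all lattices. Our purpose is to give an elementary proof of their theorem.

\begin{theorem}\label{main}
If a finitely generated Fuchsian group $\G_1$ and a lattice $\G_2$ in a connected Lie group satisfy $\CC(\G_1)=\CC(\G_2)$, then they are isomorphic.
\end{theorem}

As in \cite{BCR}, a Fuchsian group is a discrete subgroup of $\PSL(2,\R)$ that is not virtually cyclic; the virtually cyclic groups are dealt with in Remark~\ref{elementary}. The group $\G_1$ may have infinite covolume. The Lie group need not be semisimple or linear, and $\G_2$ need not be uniform, torsion-free or residually finite.

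The proof in \cite{BCR} has two halves. The first reduces to the case where $\G_2$ is Fuchsian. It uses L\"uck's approximation theorem \cite{Lu}, a vanishing theorem of Cheeger and Gromov \cite{CG2}, the decomposition of a lattice along the amenable radical, and Lott's description \cite{Lo} of the lattices with positive first $L^2$-Betti number, which in turn rests on the computation of the $L^2$-cohomology of symmetric spaces. The second half locates the finite subgroups in the profinite completion of a Fuchsian group, by means of subgroup separability, conjugacy separability and profinite Bass--Serre theory. Chan and Styron \cite{CS} have since given another proof of the second half, extending the treatment of triangle groups in \cite[Section 8]{BCR}. They compare the Betti numbers of kernels of carefully chosen maps to dihedral groups and groups $\PSL(2,q)$. This requires a substantial arithmetic analysis of the periods, but it bounds the order of a distinguishing quotient, which we do not attempt.

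We replace both halves by direct arguments. The first is governed by the integral
\[
J(G)=\int_G\|\Ad g\|^{-2}\,dg .
\]
If $H$ is a lattice in $G$, then averaging a closed $1$-form on $H\backslash G$ over right translations does not change its periods. When $J(G)=\infty$, the Cauchy--Schwarz inequality shows that a suitable averaging operator has small Hilbert--Schmidt norm per unit volume, for deep enough $H$. An operator of small norm cannot induce the identity on a space of large dimension, so $b_1(H)$ is small compared with the covolume. For the second half we take \emph{any} common finite quotient $Q$ with torsion-free kernels, and use all of its subgroups. The Betti numbers of their preimages count their orbits on the points above the cone points, and these counts determine the periods.

The facts about lattices proved in Section~\ref{s:lattices} serve the same purpose as \cite{Lu} and \cite{Lo} together (see also \cite{Eck}). We know of no earlier use of $J(G)$ for this purpose, but the method has precedents. Bounding a dimension by the Hilbert--Schmidt norm of a convolution is familiar from DeGeorge--Wallach \cite{DW} and Sarnak--Xue \cite{SX}. Translation and averaging of functions are used to study $L^p$-cohomology by Pansu \cite{Pa} and Gournay \cite{Go}. The principle that a collar of small volume contributes little cohomology is due to Cheeger and Gromov \cite{CG1}. Section~\ref{s:torsion} applies the known fact that the homology of a finite group action on a surface determines its branching data; see Broughton \cite{Br} and Rojas \cite{Ro}. Everything that we need from these ideas is proved below.

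Apart from textbook material on Lie groups, surfaces and Fuchsian groups, we quote two classical facts, both of which the original proof also uses.
\begin{enumerate}
\item[(A)] A lattice in a connected Lie group is finitely generated (see \cite{GS}).
\item[(B)] A finitely generated subgroup of $\mathrm{GL}(n,\R)$ is residually finite \cite{Mal} and has a torsion-free subgroup of finite index \cite{Sel}.
\end{enumerate}

The paper is arranged as follows. Section~\ref{s:quotients} matches up the finite-index subgroups of two groups with the same finite quotients. Section~\ref{s:lattices} treats lattices, and Section~\ref{s:torsion}, which is independent of it, treats Fuchsian groups. Theorem~\ref{main} is deduced in Section~\ref{s:proof}.

\section{Finite quotients}\label{s:quotients}

In this section we record a standard lemma, essentially that of \cite{DFPR}. We write $b_1(H)=\dim\Hom(H,\R)$.

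\begin{lemma}\label{correspondence}
Let $\G$ and $\Lambda$ be finitely generated groups with $\CC(\G)=\CC(\Lambda)$. There is a bijection $H\mapsto H^*$ between their finite-index subgroups that preserves inclusion, index, normality and $b_1$. If $K$ is normal of finite index in $\G$, then on the subgroups containing $K$ this bijection is induced by an isomorphism $\G/K\to\Lambda/K^*$.
\end{lemma}

\begin{proof}
Let $\G(d)$ be the intersection of the normal subgroups of index at most $d$ in $\G$. Then $\G/\G(d)$ is the unique largest $Q\in\CC(\G)$ with $Q(d)=1$, so $\G/\G(d)\cong\Lambda/\Lambda(d)$. There are finitely many such isomorphisms for each $d$, and each one at level $d+1$ induces one at level $d$. By K\"onig's lemma we may choose them compatibly for all $d$. Since every finite-index subgroup contains some $\G(d)$, they define the required bijection, and they show that $\CC(H)=\CC(H^*)$. Finally, $b_1(H)$ is the largest $b$ such that $(\Z/p)^b\in\CC(H)$ for every prime $p$.
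\end{proof}

\section{Betti numbers of lattices}\label{s:lattices}

In this section $G$ is a connected unimodular Lie group with Lie algebra $\fr g$; recall that a group containing a lattice is unimodular. Fix a left-invariant Riemannian metric on $G$, with distance $d$ and volume $dg$. We write $B_r(x)$ for the open ball of radius $r$ about $x$, put $B_r=B_r(1)$, and use the operator norm on endomorphisms of $\fr g$. By unimodularity, $J(G)$ is also equal to $\int_G\|\Ad g^{-1}\|^{-2}dg$.

\subsection{Averaging}

\begin{proposition}\label{sublinear}
Let $\Delta$ be a lattice in $G$, and suppose that $J(G)=\infty$. For every $\eps>0$ there is a finite set $S\subset\Delta\smallsetminus\{1\}$ such that
\[
b_1(H)\le\eps\,|\Delta:H|
\]
for every normal subgroup $H$ of finite index in $\Delta$ that is disjoint from $S$.
\end{proposition}

\begin{proof}
Fix a smooth function $\beta:G\to[0,1]$ that equals $1$ on $B_1$ and has support in $B_2$. The letter $c$ denotes various constants depending only on $G$, its metric, $\beta$ and $\Delta$. It suffices to obtain the bound with $c\eps$ in place of $\eps$.

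\medskip\noindent\emph{Step 1: the average.}
Choose $L$ so that $J_L=\int_{B_L}\|\Ad g^{-1}\|^{-2}dg\ge1/\eps$. For a smooth function $F:G\to\R$, put
\[
AF(x)=\frac1{J_L}\int_{B_L}F(xg)\,\|\Ad g^{-1}\|^{-2}\,dg .
\]
The derivative of $x\mapsto xg$ has norm $\|\Ad g^{-1}\|$, so Cauchy--Schwarz gives
\begin{equation}\label{e:average}
|dAF(x)|^2\le\Big(\frac1{J_L}\int_{B_L}|dF(xg)|\,\|\Ad g^{-1}\|^{-1}dg\Big)^2\le\eps\int_{B_L(x)}|dF|^2 .
\end{equation}

\medskip\noindent\emph{Step 2: the set $S$.}
Let $G_r=\Delta B_r$ be the $r$-neighbourhood of $\Delta$. By (A), this is connected for all large $r$. Choose $R$ so that $G_r$ is connected for $r\ge R$ and the image of $G\smallsetminus G_R$ in $\Delta\backslash G$ has volume less than $\eps$. Put
\[
\Omega_0=G_{R+2},\quad \Omega=G_{R+L+4},\quad t=R+L+8,\quad S=(\Delta\cap B_{4t})\smallsetminus\{1\}.
\]
Let $H$ be normal of index $n$ in $\Delta$ and disjoint from $S$. If $1\ne h\in H$ and $g=\gamma b$ with $\gamma\in\Delta$ and $b\in B_t$, then
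\[
d(g,hg)=d(b,\gamma^{-1}h\gamma b)\ge d(1,\gamma^{-1}h\gamma)-2d(1,b)>2t .
\]
Hence $B_t(g)$ injects into $H\backslash G$ for every $g\in G_t$.

A function $F$ on an $H$-invariant subset of $G$ has \emph{periods} $\phi\in\Hom(H,\R)$ if $F(hx)=F(x)+\phi(h)$ for all $h\in H$ and all $x$. If a smooth function $F$ on $G$ has periods $\phi$, then so does $AF$, and $dF$ descends to $H\backslash G$.

\medskip\noindent\emph{Step 3: a finite-dimensional space of forms.}
Take a maximal subset of $H\backslash G$ whose points are at mutual distance at least $1$, and let $D$ be its preimage in $G$. Then $D$ is locally finite, and the balls $B_1(x)$ with $x\in D$ cover $G$. Thus
\[
\psi_x(g)=\beta(x^{-1}g)\Big/\sum_{y\in D}\beta(y^{-1}g)\qquad(x\in D)
\]
is a smooth partition of unity with $\psi_{hx}(hg)=\psi_x(g)$, and the denominator is at least $1$. By Step 2, distinct points of $D\cap G_t$ are at distance at least $1$. Comparing volumes, we see that a ball of radius $3$ inside $G_t$ contains at most $c$ points of $D$. In particular, $\sum_x|d\psi_x|\le c$ on $\Omega_0$.

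If $f:D\to\R$ has periods $\phi$, then so does $F=\sum_xf(x)\psi_x$. Let $V$ be the space of restrictions to $H\backslash\Omega$ of all the forms $dF$ obtained in this way, as $f$ and $\phi$ vary, with the $L^2$ inner product. It is finite-dimensional, because $H$ is finitely generated and only finitely many $H$-orbits in $D$ come within distance $2$ of $\Omega$. As $\Omega$ is connected and $H$-invariant, taking periods is a well-defined linear map $V\to\Hom(H,\R)$. This map is onto, because $H$ acts freely on $D$. The orthogonal complement $U$ of its kernel therefore has dimension $b_1(H)$.

Let $U_0\subset U$ consist of the forms that vanish on the image of the collar $\Omega\smallsetminus\Omega_0$. We claim that
\begin{equation}\label{e:collar}
b_1(H)\le\dim U_0+c\eps n .
\end{equation}
Consider the points $x\in D$ for which $B_1(x)$ meets the collar, taking one from each $H$-orbit. The balls $B_{1/2}(x)$ embed disjointly in the image of $G\smallsetminus G_R$ in $H\backslash G$, which has volume less than $\eps n$. So there are at most $c\eps n$ such points. On $B_1(x)$, each of our forms is a linear combination of the $d\psi_y$ with $y\in D\cap B_3(x)$, and there are at most $c$ of these since $B_3(x)\subset G_t$. Vanishing on the collar thus imposes at most $c\eps n$ linear conditions, as claimed.

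\medskip\noindent\emph{Step 4: the dimension count.}
For a smooth function $F$ with periods $\phi$, put $TF=\sum_{x\in D}AF(x)\psi_x$. This also has periods $\phi$, and $dTF$ defines an element of $V$. Since $\sum_xd\psi_x=0$, we have $dTF(g)=\sum_x(AF(x)-AF(g))\,d\psi_x(g)$. For $g\in\Omega_0$ it follows from \eqref{e:average} that
\begin{equation}\label{e:pointwise}
|dTF(g)|^2\le c\sup_{B_2(g)}|dAF|^2\le c\eps\int_{B_{L+2}(g)}|dF|^2\le c\eps\int_{H\backslash\Omega}|dF|^2 ;
\end{equation}
the last inequality holds because $B_{L+2}(g)$ lies in $\Omega$ and injects into $H\backslash G$.

Let $dF_1,\dots,dF_k$ be an orthonormal basis of $U_0$. The element $dTF_j-dF_j$ of $V$ has zero periods, so it is orthogonal to $dF_j$. As $dF_j$ vanishes on the collar,
\[
1=\langle dF_j,dTF_j\rangle^2\le\int_{H\backslash\Omega_0}|dTF_j|^2 .
\]
On the other hand, let $v$ be a unit tangent vector at $g\in\Omega_0$, and put $a_j=dTF_j(v)$. Applying \eqref{e:pointwise} to $F=\sum a_jF_j$ gives $(\sum a_j^2)^2\le c\eps\sum a_j^2$, that is, $\sum a_j^2\le c\eps$. Letting $v$ run through an orthonormal basis, we obtain $\sum_j|dTF_j(g)|^2\le c\eps$. Therefore
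\[
k\le\int_{H\backslash\Omega_0}\sum_j|dTF_j|^2\le c\eps\vol(H\backslash G)=c\eps n\vol(\Delta\backslash G).
\]
Together with \eqref{e:collar}, this proves the proposition.
\end{proof}

\subsection{Convergence of the integral}

The next result involves no lattices. The structure theory that it uses can be found in \cite{Kn}.

\begin{proposition}\label{integral}
If $G$ is non-trivial, has no non-trivial compact normal subgroup, and satisfies $J(G)<\infty$, then $G\cong\PSL(2,\R)$.
\end{proposition}

\begin{proof}
Let $M$ be a closed normal subgroup of $G$. Integrating first over the cosets of $M$, and using $\|\Ad gm\|\le\|\Ad g\|\,\|\Ad m\|$, we find that $\int_M\|\Ad m\|^{-2}dm<\infty$. In particular the centre of $G$ has finite Haar measure, so it is compact and hence trivial. Thus $\Ad$ is injective.

Let $\fr u$ be the nilradical of $\fr g$, and let $\fr m\subset\fr u$ be an ideal of $\fr g$. Then $\exp\fr m$ is closed and normal in $G$, being the preimage of the unipotent group $e^{\ad\fr m}$, and its Haar measure is Lebesgue measure on $\fr m$. So
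\begin{equation}\label{e:ideal}
\int_{\fr m}\|e^{\ad X}\|^{-2}\,dX<\infty .
\end{equation}
If $\fr m$ is abelian, then $e^{\ad X}=1+\ad X$ for $X\in\fr m$, and \eqref{e:ideal} forces $\dim\fr m\le1$.

Suppose that $\fr u\ne0$. Its centre $\fr z$ is then a line. If $\fr u=\fr z$, then $\fr g/\fr z$ is reductive, so every $\ad X$ with $X\in\fr g$ has trace zero on $\fr g/\fr z$. By unimodularity it has trace zero on $\fr z$ as well. This makes $\fr z$ central in $\fr g$, which is impossible. Hence the second centre $\fr m=\{X\in\fr u:[X,\fr u]\subset\fr z\}$ is an ideal of $\fr g$ of dimension at least $2$. It cannot be abelian, so $\fr m=\fr z\oplus\fr w$ as a vector space, with $\dim\fr w\ge2$. For $X=Z+W$ in this decomposition, $(\ad X)^2=(\ad W)^2$ and $(\ad X)^3=0$. Thus $\|e^{\ad X}\|$ is at most a constant times $1+|Z|+|W|^2$. But
\[
\int_{\fr w}\int_{\fr z}\frac{dZ\,dW}{(1+|Z|+|W|^2)^2}=\int_{\fr w}\frac{2\,dW}{1+|W|^2}=\infty ,
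\]
contrary to \eqref{e:ideal}. So $\fr u=0$, and $G$ is semisimple, with trivial centre and no compact factors.

Take a Cartan decomposition $\fr g=\fr k\oplus\fr p$ and a maximal abelian subspace $\fr a\subset\fr p$. Let $Y_0$ be a vertex of the compact polytope
\[
\{Y\in\fr a:\alpha(Y)\le1\text{ for every restricted root }\alpha\}.
\]
Choose positive roots that are non-negative on $Y_0$, and let $2\rho$ be their sum, with multiplicities. In the corresponding Iwasawa coordinates $g=k\exp(Y)n$, Haar measure is $e^{2\rho(Y)}dk\,dY\,dn$ \cite[Proposition 8.43]{Kn}. If $s\ge0$, and $n$ and $Y-sY_0$ stay in fixed compact sets, then $\|\Ad g\|$ is at most a constant times $e^s$. So $J(G)<\infty$ implies that $\int_0^\infty e^{(2\rho(Y_0)-2)s}ds<\infty$, that is,
\[
2\rho(Y_0)<2 .
\]
At least $\dim\fr a$ roots take the value $1$ at the vertex $Y_0$. Hence $\dim\fr a=1$, and the root $\lambda$ with $\lambda(Y_0)=1$ has multiplicity one. The only other possible positive root is $\lambda/2$. If $0\ne E\in\fr g_{\lambda/2}$, then $\ad E$ maps $\fr g_{\lambda/2}$ onto $\fr g_\lambda$, by $\fr{sl}_2$-theory, and kills $E$. This gives $\dim\fr g_{\lambda/2}\ge2$ and $2\rho(Y_0)\ge2$, a contradiction. So $\lambda$ is the only positive root, the symmetric space of $G$ has dimension $2$, and $G\cong\PSL(2,\R)$.
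\end{proof}

\section{Torsion in Fuchsian groups}\label{s:torsion}

In this section $\G$ is a finitely generated Fuchsian group. We first recall its classical description (see \cite[Chapter 10]{Be}). The quotient $\Sigma=\G\backslash\mathbb H^2$ is an orientable surface of finite type, with first Betti number $b=b_1(\G)$. It has finitely many cone points, above which the stabilisers are cyclic of orders $m_1,\dots,m_r$, the \emph{periods} of $\G$. We allow ordinary points to be listed as cone points, with $m_i=1$. Put $\delta=2$ if $\Sigma$ is compact and $\delta=1$ if not, so that $\chi(\Sigma)=\delta-b$. If $\delta=1$, then $\G$ is the free product of a free group of rank $b$ and the groups $\Z/m_i$. If $\delta=2$, then
\[
\G\cong\Big\langle u_1,v_1,\dots,u_{b/2},v_{b/2},x_1,\dots,x_r\ \Big|\ x_1^{m_1},\dots,x_r^{m_r},\ \prod_j[u_j,v_j]\prod_ix_i\Big\rangle .
\]
Thus $\G$ is determined up to isomorphism by $\delta$, $b$ and the periods.

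Let $K$ be a torsion-free normal subgroup of finite index in $\G$, as provided by (B), and put $Q=\G/K$. Let $P$ be the set of points of $K\backslash\mathbb H^2$ above the listed cone points. As a $Q$-set, $P=\bigsqcup_{i=1}^rQ/C_i$, where $C_i$ is cyclic of order $m_i$.

\begin{lemma}\label{RH}
If $\G_C$ is the preimage in $\G$ of a subgroup $C$ of $Q$, then
\[
b_1(\G_C)=\delta+(b-\delta+r)\,|Q:C|-|C\backslash P| .
\]
\end{lemma}

\begin{proof}
The surface $\G_C\backslash\mathbb H^2$ has Euler characteristic $\delta-b_1(\G_C)$. Removing the points of $C\backslash P$ leaves an unbranched cover, of degree $|Q:C|$, of a surface with Euler characteristic $\delta-b-r$.
\end{proof}

Put $\mu=b-\delta+\sum_i(1-1/m_i)$. Since $|C\backslash P|\ge|P|/|C|$, with equality when $C=1$, the lemma gives
\begin{equation}\label{e:linear}
b_1(K)=\delta+\mu\,|\G:K|\qquad\text{and}\qquad b_1(\G_C)\le\delta+\mu\,|\G:\G_C| .
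\end{equation}
Here $\mu>0$, because $K$ is either free of rank at least $2$ (when $\delta=1$) or a closed surface group of genus at least $2$ (when $\delta=2$).

\begin{corollary}\label{growth}
Let $\Delta$ be a finitely generated, residually finite group with $\CC(\Delta)=\CC(\G)$.
\begin{enumerate}
\item[\rm(a)] Every finite subset of $\Delta\smallsetminus\{1\}$ is disjoint from some normal subgroup $H$ of finite index with $b_1(H)>\mu\,|\Delta:H|$.
\item[\rm(b)] Every finite normal subgroup $N$ of $\Delta$ is trivial.
\end{enumerate}
\end{corollary}

\begin{proof}
By residual finiteness and Lemma~\ref{correspondence}, we can shrink $K$ until $H=K^*$ misses any given finite subset of $\Delta\smallsetminus\{1\}$. Then (a) follows from \eqref{e:linear}. For (b), arrange that $H\cap N=1$. Then $HN\cong H\times N$, so $b_1(HN)=b_1(H)$. Now $HN=\G_C^*$ for a subgroup $C\cong N$ of $Q$. Hence $b_1(\G_C)=b_1(K)$, and \eqref{e:linear} forces $C=1$.
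\end{proof}

\begin{proposition}\label{fuchsian}
If $\G$ and $\G'$ are finitely generated Fuchsian groups with $\CC(\G)=\CC(\G')$, then $\G\cong\G'$.
\end{proposition}

\begin{proof}
We use primes for the data attached to $\G'$. Lemma~\ref{correspondence} gives $b=b'$, and lets us choose $K$ so that both $K$ and $K^*$ are torsion-free. By \eqref{e:linear}, $\delta+\mu n=\delta'+\mu'n$ for $n=|\G:K|$. Shrinking $K$ gives the same equation for a larger $n$, so $\delta=\delta'$.

List extra points of period $1$ so that $r=r'$, and identify $\G'/K^*$ with $Q$. Lemmas~\ref{correspondence} and~\ref{RH} now show that $|C\backslash P|=|C\backslash P'|$ for every subgroup $C$ of $Q$. The rest is Burnside's classical argument for comparing $Q$-sets. We have $|C|\,|C\backslash P|=\sum_{q\in C}|P^{\langle q\rangle}|$, where a superscript denotes a fixed-point set, and likewise for $P'$. By induction on $|C|$, it follows that $|P^C|=|P'^{\,C}|$ for every cyclic $C$.

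Delete isomorphic orbits from $P$ and $P'$ in pairs for as long as possible; this preserves the equality of fixed-point counts. If any points remain, choose one whose stabiliser $C$ has the largest order, say in $P$. Since $C$ is cyclic, it fixes a remaining point of $P'$, and by maximality it is the full stabiliser of that point. The two orbits are then isomorphic, a contradiction. So $P\cong P'$. The orbits have sizes $|Q|/m_i$ and $|Q|/m_i'$, so the periods agree and $\G\cong\G'$.
\end{proof}

\section{The Proof of Theorem~\ref{main}}\label{s:proof}

Since $\G_2$ is not assumed to be residually finite, we need one further observation, a well-known one about central extensions.

\begin{lemma}\label{central}
Let $\Lambda$ be a finitely generated group, and let $Z$ be a central subgroup that lies in every subgroup of finite index. Suppose that $\Lambda/Z$ has a subgroup $K$ of finite index that is free, or is the fundamental group of a closed orientable surface of positive genus. Then $Z=1$.
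\end{lemma}

\begin{proof}
As $\Lambda/Z$ is finitely presented, $Z$ is the normal closure of a finite set, and so it is a finitely generated abelian group. If $Z\ne1$, we may factor out a subgroup of prime index in $Z$ and assume that $Z\cong\Z/p$. If $K$ is free, the extension splits over $K$. If $K$ is a surface group, it splits over a subgroup of index $p$ in $K$, because a covering of degree $p$ between closed orientable surfaces induces the zero map on $H^2(-;\Z/p)$. In either case the image of the splitting has finite index in $\Lambda$ and does not contain $Z$, a contradiction.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{main}}]
Let $\G_2$ be a lattice in the connected Lie group $G_0$, and let $Z$ be the intersection of its subgroups of finite index. By (A) and (B), $\G_2$ is finitely generated and $\Ad(\G_2)$ is residually finite. So $Z$ lies in the kernel of $\Ad$, which is the centre of $G_0$. Thus $\Delta=\G_2/Z$ is a residually finite lattice in the connected Lie group $G_0/Z$, and $\CC(\Delta)=\CC(\G_2)=\CC(\G_1)$.

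Let $M$ be the largest compact normal subgroup of $G_0/Z$, namely the intersection of its maximal compact subgroups. The quotient $G=(G_0/Z)/M$ has no non-trivial compact normal subgroup. By Corollary~\ref{growth}(b), the finite group $\Delta\cap M$ is trivial, so $\Delta$ embeds as a lattice in $G$. In particular $G$ is unimodular, and it is non-trivial because $\Delta$ is infinite.

Corollary~\ref{growth}(a) says that the conclusion of Proposition~\ref{sublinear} fails for $\eps=\mu$. Hence $J(G)<\infty$, and $G\cong\PSL(2,\R)$ by Proposition~\ref{integral}. So $\Delta$ is Fuchsian, and $\Delta\cong\G_1$ by Proposition~\ref{fuchsian}. Finally, Lemma~\ref{central} gives $Z=1$, whence $\G_2=\Delta\cong\G_1$.
\end{proof}

\begin{remark}\label{elementary}
The theorem also holds if $\G_1$ is a virtually cyclic discrete subgroup of $\PSL(2,\R)$, that is, cyclic or infinite dihedral. Define $Z$ and $\Delta$ as above. If $\G_1$ is cyclic, then $\Delta$ is abelian, by residual finiteness, and so $\Delta\cong\G_1$. If $\G_1$ is infinite dihedral, the same reasoning and Lemma~\ref{correspondence} give an infinite cyclic subgroup of index $2$ in $\Delta$. Since $\Delta$ is not abelian, again $\Delta\cong\G_1$. In both cases $Z=1$ by Lemma~\ref{central}.
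\end{remark}

\end{document}
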